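\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\TD}{\widetilde{\mathcal D}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp weights for the degenerate sheath]{Sharp weights and decay rates for the degenerate sheath of the full Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plasma sheath, Bohm criterion, optimal convergence rate, instability, weighted energy method.}
\maketitle

\begin{abstract}
We study the small-amplitude sheath of the full Euler-Poisson system on a half line when the Bohm criterion holds with equality. Its stability in $H^2$ with weight $x^\lambda$ was known for $4\le\lambda<\lambda_0$, where $\lambda_0<5.57$. We prove that, among all $\lambda>1$, the sheath is stable in this space if and only if $3\le\lambda<11$. For every $\lambda\ge3$ we also find the optimal convergence rate. The squared norm with weight $x^\eps$ decays like $t^{-(\min\{\lambda,11\}-\eps)/3}$, with an extra logarithm exactly when $\lambda=11$. The upper threshold comes from a conserved moment of order five of the linearized system. The lower one is nonlinear and comes from mass escaping upstream.
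\end{abstract}

\section{Introduction}

A plasma in contact with a wall is shielded from it by a charged layer, the sheath. By the Bohm criterion, the layer forms only if the ions arrive with at least the ion acoustic speed, cf.~\cite{Riemann}. In the borderline case the sheath has an algebraic tail, and the fate of a perturbation depends on how fast the perturbation decays in space. The purpose of this paper is to determine that dependence.

The density $n$, velocity $u$ and temperature $T$ of the ions and the potential $\phi$ obey, for $x>0$,
\begin{equation}\label{EP}
\left\{\begin{aligned}
&n_t+(nu)_x=0,\\
&n(u_t+uu_x)+(nT)_x=n\phi_x,\\
&T_t+uT_x+(\gamma-1)Tu_x=0,\\
&\phi_{xx}=n-e^{-\phi}.
\end{aligned}\right.
\end{equation}
Here $\gamma>1$, and the ion mass and the gas constant have been set to one by rescaling $t$, $u$ and $T$. We prescribe $\phi(t,0)=\phi_b$ and $(n,u,T,\phi)\to(1,u_\infty,T_\infty,0)$ as $x\to\infty$, with $T_\infty>0$. Throughout, we are in the degenerate case
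\begin{equation}\label{deg}
u_\infty=-J,\qquad J:=\sqrt{\gamma T_\infty+1},\qquad 0<\phi_b\ll1 .
\end{equation}
Then there is a unique monotone stationary solution $(\tilde n,\tilde u,\tilde T,\tilde\phi)$, the sheath, and it satisfies $\tilde n\tilde u=-J$ and $\tilde T=T_\infty\tilde n^{\gamma-1}$; see \cite[Proposition 1.1]{DYZ}. We use the shifted coordinate
\[
y=x+y_0,\qquad y_0=\Gamma^{-1}\phi_b^{-1/2},\qquad 12\Gamma^2=(\gamma^2+\gamma)T_\infty+2,
\]
so that a small amplitude means a large $y_0$. We abbreviate
\[
\rho=\tilde n,\quad v=-\tilde u,\quad \kappa=\gamma\tilde T,\quad h=e^{-\tilde\phi},\quad \ell=\rho'/\rho,\quad D=v^2-\kappa,\quad V=h-\rho/D,
\]
and put $\kappa_\infty=\gamma T_\infty$ and $\CL=-\partial_y^2+V$. The following facts are checked in the Appendix.

\begin{proposition}\label{profile}
With constants independent of $y_0$,
\begin{gather*}
|\partial_y^j(\rho-1,v-J,\kappa-\kappa_\infty,h-1)|\le Cy^{-2-j},\qquad 0\le j\le3,\\
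\ell=2\Gamma^{-2}y^{-3}\big(1+O((y_0y)^{-1})\big),\qquad V=12y^{-2}\big(1+O((y_0y)^{-1})\big).
\end{gather*}
There is a solution $a$ of $\CL a=0$ with $a(y_0)=0$ and $a>0$ for $y>y_0$ such that, with constants depending on $y_0$, $a=5y^4+O(y^3)$ and $a'=20y^3+O(y^2)$.
\end{proposition}

As unknowns we take $U=(\varphi,\psi,s)$ and $\sigma$, where
\[
\varphi=\log\frac n{\tilde n},\qquad \psi=u-\tilde u,\qquad s=\frac1\gamma\log\frac{T}{T_\infty n^{\gamma-1}},\qquad \sigma=\phi-\tilde\phi .
\]
Write $\pi=\varphi+s$. Then $T=\tilde Te^{(\gamma-1)\pi+s}$, so for small perturbations the norms of $U$ used below are equivalent to those of $(\varphi,\psi,T-\tilde T)$. System \eqref{EP} becomes
\begin{equation}\label{NL}
\left\{\begin{aligned}
&\varphi_t+u\varphi_y+\psi_y+\ell\psi=0,\\
&\psi_t+u\psi_y+\gamma T\pi_y+v\ell\psi+\gamma\ell(T-\tilde T)=\sigma_y,\\
&s_t+us_y=0,\\
&\sigma_{yy}=\rho(e^\varphi-1)-h(e^{-\sigma}-1),\qquad \sigma(t,y_0)=0,
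\end{aligned}\right.
\end{equation}
with initial data $U_0$. Let $H^k_\alpha$ be the space with norm
\[
\|g\|_{\alpha,k}^2=\sum_{j\le k}\int_{y_0}^\infty y^\alpha|\partial_y^jg|^2dy,\qquad \|g\|_\alpha=\|g\|_{\alpha,0}.
\]
All characteristics leave through the wall, so no boundary condition on $U$ is needed. We use the standard local theory, see \cite{Suzuki,NOS} and \cite[Lemma 2.1]{YYZ}: data in $H^2_\alpha$, $\alpha>0$, that are small in $H^2$ generate a unique local solution in $C_tH^2_\alpha\cap C^1_tH^1_\alpha$. The term $\sigma_y$ is of lower order. Hence the usual hyperbolic energy estimate continues the solution in this class as long as it remains small in $H^2$.

Set $\Xi_\lambda(t)=1$ for $\lambda\ne11$ and $\Xi_{11}(t)=\log(2+t)$.

\begin{theorem}[Convergence rate]\label{T1}
There are $\phi_*,\delta>0$, depending only on $\gamma$ and $T_\infty$, with the following property. If $0<\phi_b\le\phi_*$ and $\|U_0\|_{3,2}\le\delta$, then \eqref{NL} has a unique global solution. If in addition $U_0\in H^2_\lambda$ for some $\lambda\ge3$, then for every $\eps\in(0,\lambda]$ with $\eps<11$,
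\begin{equation}\label{rate}
\|U(t)\|_{\eps,2}^2+\|\sigma(t)\|_{\eps,4}^2\le C\,\Xi_\lambda(t)\,(1+t)^{-(\min\{\lambda,11\}-\eps)/3}\|U_0\|_{\lambda,2}^2 ,
\end{equation}
where $C$ is independent of $t$ and $U_0$.
\end{theorem}

The rate \eqref{rate} cannot be improved for any $\lambda$. To state this, define $A,B,G$ by
\begin{equation}\label{ABG}
A'=\frac{va}D,\qquad B'=\frac{\rho a}D,\qquad JG'=\kappa(B'-\ell B),\qquad A=B=G=0\ \text{ at }y_0,
\end{equation}
and put
\[
\Lambda=(\rho A,B,\rho G)=y^5(J,1,\kappa_\infty/J)+O(y^4),\qquad \CM(U)=\int_{y_0}^\infty\Lambda\cdot U\,dy .
\]

\begin{theorem}[Optimality of the rate]\label{T2}
Let $0<\phi_b\le\phi_*$ and $\eps\in\mathbb R$.

(i) Let $\lambda>11$. There is $C_0$ such that, if $U_0\in H^2_\lambda$, $\|U_0\|_{3,2}\le\delta$ and $|\CM(U_0)|>C_0\|U_0\|_{3,2}\|U_0\|_{\lambda,2}$, then
\[
\liminf_{t\to\infty}\,t^{(11-\eps)/3}\|U(t)\|_\eps^2>0 .
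\]
This applies to all small nonzero multiples of any $U_0\in H^2_\lambda$ with $\CM(U_0)\ne0$.

(ii) Let $3\le\lambda\le11$. There is $c>0$ such that, for each large $t$, one can find $\eta_0>0$ and $Z\in C_c^\infty$ with $\|Z\|_{\lambda,2}=1$ for which the solutions with data $\eta Z$, $0<\eta\le\eta_0$, satisfy
\[
\|U(t)\|_\eps^2\ge c\,\eta^2\,\Xi_\lambda(t)\,t^{-(\lambda-\eps)/3}.
\]
If $\lambda=11$, then $\eta_0$ is independent of $t$.
\end{theorem}

\begin{theorem}[Instability below $\lambda=3$]\label{T3}
Let $0<\phi_b\le\phi_*$. There are $\delta_*>0$ and data $U_0^j\in C_c^\infty$, tending to zero in $H^k_\lambda$ for all $k$ and all $\lambda<3$, such that each corresponding solution has one of the following two properties. Either $\|U(t)\|_{H^2}$ exceeds $\delta_*$ in finite time, or the solution is global and
\[
\liminf_{t\to\infty}\|U(t)\|_{L^1}>0,\qquad \liminf_{t\to\infty}\,t^{(1-\eps)/3}\|U(t)\|_\eps^2>0\quad(1<\eps\le3).
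\]
\end{theorem}

Call the sheath \emph{stable in $H^2_\lambda$} if for every $\eta>0$ all sufficiently small data in $H^2_\lambda$ give global solutions with $\sup_t\|U(t)\|_{\lambda,2}\le\eta$. Taking $\eps=\lambda$ in the three theorems gives

\begin{corollary}
Let $0<\phi_b\le\phi_*$ and $\lambda>1$. The sheath is stable in $H^2_\lambda$ if and only if $3\le\lambda<11$.
\end{corollary}

We now compare with earlier work. The stability of sheaths in weighted spaces was first proved by Suzuki \cite{Suzuki}. Nishibata-Ohnawa-Suzuki \cite{NOS} reached the full Bohm criterion for isothermal flow, including the degenerate case. The closest result is that of Duan-Yin-Zhu \cite[Theorem 1.2]{DYZ} for \eqref{EP}. They prove \eqref{rate} for $4\le\lambda<\lambda_0$, where $\lambda_0\in(4,5.57)$ solves
\[
\lambda_0(\lambda_0-1)(\lambda_0-2)=12\Big(\frac{2\lambda_0}{\gamma+1}+2\Big).
\]
They require $(y/y_0)^{\lambda/2}U_0$ to be small in $H^2$ compared with $y_0^{-3}$, with a threshold depending on $\eps$. The same range of $\lambda$ appears in the extensions to higher dimensions by Yao-Yin-Zhu \cite{YYZ} and to a charging wall by Yin-Zeng-Zhu \cite{YZZ}. Theorem \ref{T1} removes the upper restriction on $\lambda$ and lowers $4$ to $3$. It asks only that $(y/y_0)^{3/2}U_0$ be small compared with $y_0^{-3/2}$. We know of no earlier lower bound or instability result for this sheath.

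Two limitations remain. As in \cite{DYZ}, the amplitude $\phi_b$ is small. For $0<\lambda\le1$, Theorem \ref{T3} rules out stability from $H^2_\lambda$ into any $H^2_\eps$ with $\eps>1$, but we do not decide stability in $H^2_\lambda$ itself.

The two thresholds can be guessed from the formal long-wave model
\[
2Jw_t=(-w_{yy}+12y^{-2}w+\mathrm{const}\cdot w^2)_y .
\]
Its scaling $w\sim y^{-2}$, $t\sim y^3$ leaves $\int y^3w^2dy$ invariant. Its linear part formally conserves $\int y^5w\,dy$, which is controlled by $\|w\|_\lambda$ exactly when $\lambda>11$. The proofs do not use this model. We start from the energy of \cite{NOS,DYZ} and split it along the slow acoustic mode. As in the work of Kawashima-Kurata \cite{KK} on viscous conservation laws, Hardy's inequality then enlarges the range of weights. The main new step is an energy estimate for the partial moment $\int_{y_0}^y\Lambda\cdot U$, a weighted version of the antiderivative used for viscous shocks \cite{KM}. Theorem \ref{T3} is proved by a test function argument in the spirit of \cite{MP}, applied to an exact conservation law with a correction for the electric field.

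Sections 2 and 3 contain the linear and the nonlinear estimates, and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections 4 and 5. The Appendix collects auxiliary results.

\medskip
\noindent{\it Notations.} Space integrals are over $(y_0,\infty)$. For a weight $\omega$, $\|\cdot\|_{\omega,k}$ is the norm with $\omega$ in place of $y^\alpha$. We call the weights
\[
\omega_\alpha=y^\alpha+y_0^\alpha(2-y_0/y)\quad(0<\alpha\le12),\qquad \Omega_R=y^{12}(1+y/R)^{\beta-12}\quad(9\le\beta<11,\ R\ge2y_0)
\]
\emph{admissible}. Since $y^\alpha\le\omega_\alpha\le3y^\alpha$, we do not distinguish the subscripts $\alpha$ and $\omega_\alpha$. Admissible weights satisfy
\begin{equation}\label{adm}
\min\{\alpha,1\}\,\omega/3\le y\omega'\le13\omega,\qquad \omega y^{-3}\le3y_0^{-2}\omega',
\end{equation}
where $\alpha=1$ for $\Omega_R$. Constants $c,C>0$ never depend on $t$ or $R$, and may depend on $y_0$ unless we say otherwise. We fix $\zeta\in C_c^\infty(1,2)$ with $\zeta\ge0$ and $\int\zeta=1$. We put $\chi_R=\chi(y/R)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

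\section{Energy estimates for the linearized system}

In this section $U$ solves the linearization of \eqref{NL},
\begin{equation}\label{LIN}
\left\{\begin{aligned}
&\varphi_t-v\varphi_y+\psi_y+\ell\psi=0,\\
&\psi_t-v\psi_y+\kappa\pi_y+v\ell\psi+\kappa\ell((\gamma-1)\pi+s)=\sigma_y,\\
&s_t-vs_y=0,\\
&\sigma_{yy}-h\sigma=\rho\varphi,\qquad\sigma(t,y_0)=0,
\end{aligned}\right.
\end{equation}
which we write as $U_t=\CA U$. This is a bounded perturbation of a symmetrizable hyperbolic system with outgoing characteristics. It generates a semigroup $S(t)$ on $H^k_\alpha$, and by density we may compute with smooth, rapidly decaying solutions. Put $f=\psi-v\varphi$ and $r=(f,s,\sigma_{yy})$, and define
\begin{gather*}
\CD_\omega=\int\big\{\omega y^{-3}|U|^2+\omega y^{-1}(|U_y|^2+f^2+s^2)\big\}dy+\omega|U|^2\big|_{y=y_0},\\
[U]_{\omega,t}^2=\sup_{0\le\tau\le t}\|U(\tau)\|_{\omega,1}^2+\int_0^t\CD_\omega\,d\tau .
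\end{gather*}

\begin{proposition}\label{Plin}
Let $y_0$ be large, depending only on $\gamma$ and $T_\infty$.

(i) For $0<\alpha<11$, $[S(\cdot)U_0]_{\alpha,\infty}\le C\|U_0\|_{\alpha,1}$. If $\alpha\le6$, then $C$ is independent of $y_0$.

(ii) For $11\le\lambda\le12$, $[S(\cdot)U_0]^2_{\Omega_R,\infty}\le CR\,\Xi_\lambda(R)\|U_0\|^2_{\lambda,1}$.
\end{proposition}

The proof is given at the end of the section, after two lemmas.

\begin{lemma}\label{Len}
For $0<\alpha\le12$ there is a functional $E_\alpha$, equivalent to $\|U\|_{\alpha,1}^2$, such that
\begin{equation}\label{en}
\frac d{dt}E_\alpha+c\,\CD_\alpha\le C\|\sigma\|_{\alpha-3}^2 .
\end{equation}
If $\alpha\le6$, the right-hand side can be replaced by zero. The constants are independent of $y_0$.
\end{lemma}

\begin{proof}
The function $\pi$ satisfies the same equation as $\varphi$. Set
\[
\CE^0(U)=\frac\rho2(\psi^2+\kappa\pi^2),\qquad \CF^0(U)=\frac J2(\psi^2+\kappa\pi^2)-\rho\kappa\pi\psi .
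\]
Since $v^2>\kappa$, the form $\CF^0$ is positive definite in $(\psi,\pi)$. Multiply the equations for $\psi$ and $\pi$ by $\rho\psi$ and $\rho\kappa\pi$. Using $\rho v=J$ and $\kappa'=(\gamma-1)\kappa\ell$, we obtain
\[
\CE^0(U)_t-\CF^0(U)_y+\ell\Big\{J\psi^2+\frac{\gamma-1}2J\kappa\pi^2+\rho\kappa\psi s\Big\}=\rho\psi\sigma_y .
\]
Multiply this by $h$. Add the $y$-derivatives of the equations for $\psi,\pi,s$ multiplied by $\rho\psi_y$, $\rho\kappa\pi_y$, $\rho s_y$, and the equation for $\varphi$ multiplied by $\rho^2\varphi$. By the Poisson equation,
\begin{equation}\label{cancel}
h\rho\psi\sigma_y+\rho\psi_y\sigma_{yy}-\rho^2\varphi\psi_y=h\rho(\psi\sigma)_y .
\end{equation}
Therefore
\begin{equation}\label{id}
\CE_t-\CF_y+\CR=O\big(y^{-3}|U_y|^2+y^{-4}|U||U_y|\big),
\end{equation}
where
\begin{align*}
\CE&=h\CE^0(U)+\CE^0(U_y)+\tfrac12\rho^2\varphi^2+\tfrac12\rho s_y^2,\\
\CF&=h\CF^0(U)+\CF^0(U_y)+\tfrac12J\rho\varphi^2+\tfrac12Js_y^2+h\rho\psi\sigma,\\
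\CR&=h'\CF^0(U)+(h\rho)'\psi\sigma+h\ell\big\{J\psi^2+\tfrac{\gamma-1}2J\kappa\pi^2+\rho\kappa\psi s\big\}+\tfrac12J\rho\ell\varphi^2+\rho^2\ell\varphi\psi .
\end{align*}
The density $\CE$ is equivalent to $|U|^2+|U_y|^2$. At the wall $\sigma=0$, so $\CF\ge c|U|^2$ there.

We next separate the slow mode. The Poisson equation gives
\begin{equation}\label{slow}
U=-\sigma(1,J,0)+O(|r|+y^{-2}|\sigma|).
\end{equation}
Substituting $\psi=v\varphi+f$ and $\pi=\varphi+s$, we find
\[
\CF^0(U)=\tfrac J2D\varphi^2+\rho Df\varphi+\tfrac J2f^2+\tfrac J2\kappa s^2-\rho\kappa fs .
\]
Together with $h\sigma=\sigma_{yy}-\rho\varphi$ and $hD-\rho=DV$, this yields
\begin{equation}\label{F}
\CF=\CF^0(U_y)+\tfrac J2s_y^2+Q(r)-vh\,\sigma\sigma_{yy}+\tfrac J2DV\varphi^2+\rho DVf\varphi,
\end{equation}
where
\[
Q(r)=h\big(\tfrac J2f^2+\tfrac J2\kappa s^2-\rho\kappa fs\big)+\rho f\sigma_{yy}+v\sigma_{yy}^2 .
\]
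Because $J^2-\kappa_\infty=1$, up to $O(y^{-2}|r|^2)$ the form $Q$ equals
\[
\frac{J\kappa_\infty}2\Big(s-\frac fJ\Big)^2+\frac1{2J}(f+J\sigma_{yy})^2+\frac J2\sigma_{yy}^2 .
\]
Thus $Q\ge c|r|^2$. Now insert \eqref{slow} into $\CR$ and use $h'=hD\ell$. The leading coefficient of $\sigma^2$ is
\[
J\ell\Big(\frac12-2+J^2+\frac{\gamma-1}2\kappa_\infty+\frac12+1\Big)=6\Gamma^2J\ell .
\]
By Proposition \ref{profile}, with $e=y_0^{-2}\sigma^2+|\sigma||r|+|r|^2$,
\begin{equation}\label{lead}
\CR=12Jy^{-3}\sigma^2+O(y^{-3}e),\qquad \tfrac J2DV\varphi^2+\rho DVf\varphi=6Jy^{-2}\sigma^2+O(y^{-2}e).
\end{equation}

Let $\omega=\omega_\alpha$ and $E_\alpha=\int\omega\CE\,dy$. Since $\sigma(y_0)=0$,
\[
-\int\omega'vh\,\sigma\sigma_{yy}\,dy=\int\big\{\omega'vh\,\sigma_y^2-\tfrac12(\omega'vh)''\sigma^2\big\}dy,
\]
and $(\omega'vh)''=J\omega'''+O(\omega y^{-5})$. Multiply \eqref{id} by $\omega$ and integrate. Using \eqref{F}, \eqref{lead} and \eqref{adm}, we get
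\begin{multline}\label{pre}
\frac d{dt}E_\alpha+c\,\omega|U|^2\big|_{y_0}+c\int\omega'(|r|^2+|U_y|^2)dy+JI\\
\le\frac C{y_0}\int\big\{\omega'(|r|^2+|U_y|^2+\sigma_y^2)+\omega y^{-3}\sigma^2\big\}dy,
\end{multline}
with constants independent of $\alpha$ and $y_0$, where
\[
I=\int\big\{\omega'\sigma_y^2+\tfrac12(12\omega'y^{-2}+24\omega y^{-3}-\omega''')\sigma^2\big\}dy .
\]
Clearly $I\ge\int(\omega'\sigma_y^2-C\omega y^{-3}\sigma^2)dy$. For large $y_0$, this and \eqref{slow} give \eqref{en}.

Now let $\alpha\le6$. The functional $I$ is linear in $\omega$. By Hardy's inequality \eqref{hardy}, the summand $y^\alpha$ contributes at least $\|\sigma\|_{\alpha-3}^2$ times
\[
\frac{\alpha(\alpha-2)^2}4+\frac{12\alpha+24-\alpha(\alpha-1)(\alpha-2)}2=12+\frac{\alpha(6-\alpha)(\alpha+4)}4\ge12 .
\]
The summand $\omega_*=y_0^\alpha(2-y_0/y)$ satisfies $12\omega_*'y^{-2}\ge\omega_*'''$. Hence $I\ge12\int\omega y^{-3}\sigma^2dy$. A convex combination of the two lower bounds gives $I\ge c\int(\omega'\sigma_y^2+\omega y^{-3}\sigma^2)dy$. The right-hand side of \eqref{pre} is then absorbed.
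\end{proof}

For larger $\alpha$ we control the right-hand side of \eqref{en} by the partial moment
\[
m(t,y)=\int_{y_0}^y\Lambda\cdot U(t,y')\,dy' .
\]

\begin{lemma}\label{Lmom}
Let $6\le\alpha\le12$, and let $U_0\in H^1$ have bounded support. If $\alpha\ge11$, assume also that $\CM(U_0)=0$. Then
\[
[U]_{\alpha,\infty}\le C\big(\|U_0\|_{\alpha,1}+\|m(0)\|_{\alpha-12}\big).
\]
\end{lemma}

\begin{proof}
With $b=-v\psi+\kappa\pi-\sigma$, system \eqref{LIN} reads
\[
(\rho\varphi)_t+(\rho f)_y=0,\qquad \psi_t+b_y=-\kappa\ell s,\qquad(\rho s)_t=Js_y .
\]
Moreover,
\[
vf+b-\kappa s=-D\varphi-\sigma=\frac D\rho\CL\sigma .
\]
By \eqref{ABG} and $\CL a=0$, it follows that
\[
(\Lambda\cdot U)_t+(\rho Af+Bb-JGs)_y=a\CL\sigma=-(a\sigma_y-a'\sigma)_y .
\]
Both fluxes vanish at $y_0$. In particular, $\CM(U)$ is conserved. So $m$ is bounded in $y$, and it decays rapidly if $\CM(U_0)=0$. In both cases the integrals below converge.

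By \eqref{ABG}, the derivatives of $A-vB/\rho$ and $JG-\kappa B$ are $O(y^2)$, so these functions are $O(y^3)$. With $P=BD/\rho$ we obtain
\begin{equation}\label{mt}
m_t=(P\sigma_y)_y-(P'+a)\sigma_y+(a'-PV)\sigma+O\big(y^3(|f|+|s|)\big),
\end{equation}
where
\[
P=y^5+O(y^4),\qquad P'+a=10y^4+O(y^3),\qquad a'-PV=8y^3+O(y^2).
\]
Put $\mu=-m/(2J)$. By \eqref{slow},
\begin{equation}\label{muy}
\mu_y=y^5\sigma+e_1,\qquad e_1=O(y^5|r|+y^4|\sigma|).
\end{equation}
Hardy's inequality and \eqref{sigD} give
\begin{equation}\label{bds}
\begin{aligned}
\|\mu\|^2_{\alpha-15}+\|\mu_y\|^2_{\alpha-13}+\|\sigma\|^2_{\alpha-3}+\|\sigma_y\|^2_{\alpha-1}&\le C\CD_\alpha,\\
\|e_1\|^2_{\alpha-13}+\|\sigma\|^2_{\alpha-5}+\|(\sigma_y,r)\|^2_{\alpha-3}&\le C\CD_{\alpha-2}.
\end{aligned}
\end{equation}

Let $\nu=\alpha-12$, and write $\simeq$ for equality up to $O((\CD_\alpha\CD_{\alpha-2})^{1/2})$. Multiply \eqref{mt} by $-y^\nu\mu$ and integrate the first term by parts. No boundary term appears, since $\mu(y_0)=0$. By \eqref{muy} and \eqref{bds},
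\[
J\frac d{dt}\|\mu\|_\nu^2\simeq\int\big\{y^{\nu+10}\sigma\sigma_y+(\nu+10)y^{\nu+4}\mu\sigma_y-8y^{\nu+3}\mu\sigma\big\}dy .
\]
In the same way,
\begin{align*}
\int y^{\nu+10}\sigma\sigma_y\,dy&=-\frac{\nu+10}2\|\sigma\|^2_{\nu+9},\\
\int y^{\nu+4}\mu\sigma_y\,dy&\simeq-\|\sigma\|^2_{\nu+9}-(\nu+4)\int y^{\nu+3}\mu\sigma\,dy,\\
\int y^{\nu+3}\mu\sigma\,dy&\simeq\int y^{\nu-2}\mu\mu_y\,dy=\frac{2-\nu}2\|\mu\|^2_{\nu-3}.
\end{align*}
Since $(\nu+10)(\nu+4)+8=(\nu+6)(\nu+8)$, we arrive at the key identity
\begin{equation}\label{key}
J\frac d{dt}\|\mu\|^2_{\alpha-12}+\frac32(\alpha-2)\|\sigma\|^2_{\alpha-3}+\frac12(14-\alpha)(\alpha-6)(\alpha-4)\|\mu\|^2_{\alpha-15}\simeq0 .
\end{equation}
The last coefficient is nonnegative. Add a large multiple of \eqref{key} to \eqref{en}. For every $\eta>0$ we have $\CD_{\alpha-2}\le\eta\CD_\alpha+C_\eta\CD_3$, so
\[
\frac d{dt}\big(E_\alpha+C_1\|\mu\|^2_{\alpha-12}\big)+c\,\CD_\alpha\le C\CD_3 .
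\]
By Lemma \ref{Len}, $\int_0^\infty\CD_3\,dt\le C\|U_0\|^2_{3,1}$. Integrating in time completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin}]
For $\alpha\le6$, part (i) follows from Lemma \ref{Len}. For $6<\alpha<11$, Hardy's inequality gives
\[
\|m(0)\|_{\alpha-12}\le C\|m_y(0)\|_{\alpha-10}\le C\|U_0\|_\alpha,
\]
and (i) follows from Lemma \ref{Lmom} and density.

For (ii), let $K=\Xi_\lambda(R)^{1/2}\|U_0\|_{\lambda,1}$. By the Cauchy-Schwarz inequality, $\int_{y_0}^{2R}y^5|U_0|\,dy\le CK$. Let $Z_R$ be the multiple of $(0,\zeta(y/R),0)$ with $\CM(Z_R)=1$. Then $|Z_R|+|Z_R'|\le CR^{-6}$. Split
\[
U_0=U^1+U^2,\qquad U^1=\chi_RU_0-\CM(\chi_RU_0)Z_R .
\]
The function $U^1$ is supported in $y\le2R$ and has zero moment. Its partial moment is bounded by $CK$ and vanishes for $y\ge2R$. Also $\|U^1\|^2_{12,1}\le CRK^2$. Lemma \ref{Lmom} with $\alpha=12$ therefore gives $[SU^1]^2_{12,\infty}\le CRK^2$.

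The function $U^2$ is supported in $y\ge R$, so part (i) gives $[SU^2]^2_{\beta,\infty}\le CR^{\beta-11}K^2$. Since $\Omega_R\le\min\{y^{12},R^{12-\beta}y^\beta\}$, the two bounds prove (ii).
\end{proof}

\section{Energy estimates for the nonlinear system}

From now on $U$ solves \eqref{NL}. We put
\[
\TD_\omega=\CD_\omega+\|U_{yy}\|^2_{\omega/y},\qquad X_\omega(t)^2=\sup_{0\le\tau\le t}\|U(\tau)\|^2_{\omega,2}+\int_0^t\TD_\omega\,d\tau .
\]

\begin{proposition}\label{Pnl}
There is $\delta>0$, independent of $y_0$, such that the solution is global if $\|U_0\|_{3,2}\le\delta$. Whenever the right-hand sides are finite, it satisfies
\begin{align}
\sup_{t\ge t_0}\|U(t)\|^2_{\alpha,2}+\int_{t_0}^\infty\TD_\alpha\,dt&\le C\|U(t_0)\|^2_{\alpha,2}&&(0<\alpha<11,\ t_0\ge0),\label{mono}\\
X_{\Omega_R}(\infty)^2&\le CR\,\Xi_\lambda(R)\|U_0\|^2_{\lambda,2}&&(11\le\lambda\le12).\label{trunc}
\end{align}
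\end{proposition}

In the next two lemmas, $\omega$ is admissible and $\|U\|_{H^2}\le\delta_1$, where $\delta_1$ is small and depends only on $\gamma$ and $T_\infty$. Their constants are independent of $y_0$. Write \eqref{NL} as $U_t=\CA U+N$.

\begin{lemma}\label{LN}
For $0\le\theta\le5$, $\|N\|_{y^\theta\omega,1}\le C(\TD_{3+\theta}\TD_\omega)^{1/2}$.
\end{lemma}

\begin{proof}
Integrating $(y^{1+\theta}g^2)_y$ from infinity gives $y^{1+\theta}g^2\le C(\|g\|_\theta^2+\|g_y\|^2_{\theta+2})$. With \eqref{sigD}, this implies
\begin{equation}\label{sup}
|U|+|U_y|+|\sigma|+|\sigma_y|\le Cy^{-(1+\theta)/2}\TD_{3+\theta}^{1/2}.
\end{equation}
Let $\sigma_0$ be the linear potential, defined from $\varphi$ as in \eqref{LIN}, and let $\sigma_1=\sigma-\sigma_0$. Then $N=N'+(0,\sigma_{1y},0)$, where $N'$ collects the local terms and
\[
|N'|+|N'_y|\le C(|U|+|U_y|)(|U_y|+|U_{yy}|+y^{-3}|U|).
\]
The estimate for $N'$ follows from \eqref{sup}. Next, $\sigma_{1yy}-h\sigma_1=g$ with
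\begin{equation}\label{g}
g=\rho(e^\varphi-1-\varphi)-h(e^{-\sigma}-1+\sigma),
\end{equation}
and
\[
|g_y|+y^{-1}|g|\le C|(\varphi,\sigma)|\big(|(\varphi_y,\sigma_y)|+y^{-1}|(\varphi,\sigma)|\big),\qquad |g(y_0)|\le C\varphi(y_0)^2 .
\]
Now apply \eqref{ell2} with the weight $y^\theta\omega$, and then \eqref{sup} and \eqref{sigD}.
\end{proof}

\begin{lemma}\label{Ltop}
It holds that
\[
X_\omega(t)\le C\big(\|U_0\|_{\omega,2}+[U]_{\omega,t}\big)+C\int_0^t(\TD_3\TD_\omega)^{1/2}d\tau .
\]
\end{lemma}

\begin{proof}
A dot denotes $\partial_t$. The computation below is justified in the usual way by mollifying in time. Differentiating \eqref{NL}, we get
\begin{gather*}
\dot\varphi_t+u\dot\varphi_y+\dot\psi_y=F_1,\qquad\dot\psi_t+u\dot\psi_y+\gamma T\dot\pi_y=\dot\sigma_y+F_2,\qquad\dot s_t+u\dot s_y=F_3,\\
\dot\sigma_{yy}-e^{-\phi}\dot\sigma=n\dot\varphi,\qquad\dot\sigma(t,y_0)=0,
\end{gather*}
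with
\[
|F|+|F_y|\le C(y^{-3}+|U_y|)(|\dot U|+|\dot U_y|)+C|U_{yy}||\dot U| .
\]
From \eqref{NL} and Lemma \ref{Lell},
\[
\|(\dot U,\dot\sigma)\|^2_{\omega/y}\le C\CD_\omega,\qquad\|\dot U_y\|^2_{\omega/y}\le C\TD_\omega,\qquad\|(\dot U,\dot\sigma)\|_{\omega,1}\le C\|U\|_{\omega,2}.
\]
Also $|\dot U|+|\dot\sigma|\le Cy^{-1/2}\TD_3^{1/2}$, by \eqref{sup} and the Sobolev inequality for $\dot\sigma$. Hence all first derivatives of $(n,u,T,\phi)$ in $t$ and $y$ are $O(y^{-3}+y^{-1/2}\TD_3^{1/2})$.

Use the multipliers that led to \eqref{id}, with $(U,\sigma)$ replaced by $(\dot U,\dot\sigma)$ and $(\rho,v,\kappa,h)$ replaced by $(n,-u,\gamma T,e^{-\phi})$. The cancellation \eqref{cancel} still holds. Every term other than the energy $\CE^*$ and the flux $\CF^*$ contains $F$, $F_y$ or a first derivative of a coefficient. Thus
\[
|\CE^*_t-\CF^*_y|\le Cy^{-3}|(\dot U,\dot U_y,\dot\sigma)|^2+Cy^{-1/2}\TD_3^{1/2}|(\dot U,\dot U_y,\dot\sigma,U_{yy})|^2 .
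\]
Here $\CE^*$ is equivalent to $|\dot U|^2+|\dot U_y|^2$, and $\CF^*\ge c(|\dot U|^2+|\dot U_y|^2)-C\dot\sigma^2$. In particular $\CF^*\ge0$ at the wall. Multiply by $\omega$, integrate, and absorb $\omega y^{-3}|\dot U_y|^2$ by \eqref{adm}. This gives
\begin{equation}\label{top}
\frac d{dt}\int\omega\CE^*dy+c\|\dot U_y\|^2_{\omega/y}\le C\CD_\omega+C\|U\|_{\omega,2}(\TD_3\TD_\omega)^{1/2}.
\end{equation}
Since $u^2>\gamma T$, the $y$-derivative of \eqref{NL} can be solved for $U_{yy}$:
\[
|U_{yy}|\le C\big(|\dot U_y|+|U_y|+|\sigma_{yy}|+y^{-3}|U|\big).
\]
Integrating \eqref{top} and using Lemma \ref{Lell}, we obtain
\[
X_\omega^2\le C\big(\|U_0\|^2_{\omega,2}+[U]^2_{\omega,t}\big)+CX_\omega\int_0^t(\TD_3\TD_\omega)^{1/2}d\tau,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pnl}]
Duhamel's formula and Minkowski's inequality give
\begin{equation}\label{duh}
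[U]_{\omega,t}\le C[S(\cdot)U_0]_{\omega,\infty}+C\int_0^t[S(\cdot)N(\tau)]_{\omega,\infty}\,d\tau .
\end{equation}
Let $\omega=\omega_\alpha$ with $0<\alpha<11$. Proposition \ref{Plin}(i), Lemma \ref{LN} with $\theta=0$ and Lemma \ref{Ltop} yield
\begin{equation}\label{X}
X_\omega(t)\le C_2I_\omega+C_2\int_0^t(\TD_3\TD_\omega)^{1/2}d\tau,
\end{equation}
with $I_\omega=\|U_0\|_{\alpha,2}$. For $\alpha=3$ this implies $X_3\le C\|U_0\|_{3,2}+CX_3^2$, with $C$ independent of $y_0$. By continuity, for small $\delta$ the solution is global and $X_3(\infty)\le C\delta\le\delta_1$.

Other weights need no further smallness. Cut $[0,\infty)$ into intervals $[t_{j-1},t_j]$ on which $C_2^2\int\TD_3\,d\tau\le1/4$. At most $1+CC_2^2\delta^2$ intervals are needed. By \eqref{X},
\[
X_\omega(t_j)\le C_2I_\omega+\frac12\sum_{1\le i\le j}X_\omega(t_i).
\]
Induction on $j$ gives $X_\omega(\infty)\le CI_\omega$. The same argument can be started at any $t_0$, which proves \eqref{mono}.

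Now let $11\le\lambda\le12$. Apply Lemma \ref{LN} with $\theta=(\lambda-3)/2$ and $\omega=\omega_{(\lambda+3)/2}$. By \eqref{mono} and the Cauchy-Schwarz inequality,
\begin{equation}\label{NL1}
\int_0^\infty\|N\|_{\lambda,1}\,dt\le C\|U_0\|^2_{(\lambda+3)/2,2}\le C\|U_0\|_{3,2}\|U_0\|_{\lambda,2}.
\end{equation}
Use this and Proposition \ref{Plin}(ii) in \eqref{duh}, and note that $\Omega_R\le Ry^{11}$. Lemma \ref{Ltop} then gives \eqref{X} for $\omega=\Omega_R$, with $I_\omega^2=R\,\Xi_\lambda(R)\|U_0\|^2_{\lambda,2}$. The partition argument proves \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lell}, it suffices to estimate $U$. Let $0<\eps\le\alpha<11$, and suppose first that $\alpha-\eps\le3$. Since $\TD_\alpha\ge c\|U\|^2_{\alpha-3,2}$, by \eqref{mono} there is $\tau\in[t_0,t_0+t]$ with
\[
\|U(\tau)\|^2_{\alpha-3,2}\le Ct^{-1}\|U(t_0)\|^2_{\alpha,2}.
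\]
Interpolate this with the bound in $H^2_\alpha$, and apply \eqref{mono} with exponent $\eps$ from time $\tau$. We get
\begin{equation}\label{dec}
\|U(t_0+t)\|^2_{\eps,2}\le C(1+t)^{-(\alpha-\eps)/3}\|U(t_0)\|^2_{\alpha,2}.
\end{equation}
Using this at most four times removes the restriction $\alpha-\eps\le3$. This proves \eqref{rate} for $\lambda<11$.

For $\lambda\ge11$ we may assume $\lambda\le12$ and $t\ge(2y_0)^3$. Take $R=t^{1/3}$ and $\beta=\max\{\eps,9\}$. Considering $y\le R$ and $y\ge R$ separately, we see that
\[
y^\beta\le C(R^{\beta-9}y^{-3}+R^{\beta-12})\,\Omega_R .
\]
Choose $\tau\in[0,t/2]$ with $\TD_{\Omega_R}(\tau)\le2t^{-1}X_{\Omega_R}(\infty)^2$. By \eqref{trunc},
\[
\|U(\tau)\|^2_{\beta,2}\le CR^{\beta-11}\Xi_\lambda(R)\|U_0\|^2_{\lambda,2}.
\]
Now \eqref{dec}, with $\alpha=\beta$ and $t_0=\tau$, gives \eqref{rate}.
\end{proof}

\section{Lower bounds on the convergence rate}

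The moment is almost conserved, and at time $t$ it is carried by the region $y\sim t^{1/3}$. The next lemma makes this precise.

\begin{lemma}\label{Llow}
Let $U$ be a solution from Theorem \ref{T1} with $U_0\in H^2_{11}$. Let $L\ge2$, $t^{1/3}\ge Ly_0$ and $R=Lt^{1/3}$. Suppose that $\|U(\tau)\|_{10}\le K\tau^{-1/6}$ for $0<\tau\le t$. Then for every $\eps\in\mathbb R$,
\begin{equation}\label{low}
\Big|\int\chi_R\Lambda\cdot\Big(U_0+\int_0^tN\,d\tau\Big)dy\Big|\le CL^{-1/2}K+C_{L,\eps}\,t^{(11-\eps)/6}\|U(t)\|_\eps,
\end{equation}
with $C$ independent of $L$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{mt}, with $\sigma_0$ in place of $\sigma$, equals $\int_{y_0}^y\Lambda\cdot\CA U$. Integrate it against $-\chi_R'$ and move all derivatives off $\sigma_0$. Since $(P'+a)'=O(y^3)$,
\[
\Big|\int\chi_R\Lambda\cdot\CA U\,dy\Big|\le CR^2\int_R^{2R}(|U|+|\sigma_0|)\,dy\le CR^{-5/2}\|U\|_{10}.
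\]
The integral of this over $[0,t]$ is at most $CL^{-5/2}K$. It remains to bound $\int\chi_R\Lambda\cdot U(t)\,dy$. By the Cauchy-Schwarz inequality, the region $y\le t^{1/3}/L$ contributes at most $C(t^{1/3}/L)^{1/2}\|U(t)\|_{10}\le CL^{-1/2}K$. The region $t^{1/3}/L\le y\le2R$ contributes the last term in \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We may assume $\lambda\le12$. By \eqref{rate}, the lemma applies with $K=C\|U_0\|_{\lambda,2}$. We have $\int|\Lambda||N|\,dy\le C\|N\|_\lambda$. So by \eqref{NL1} and dominated convergence, the left-hand side of \eqref{low} tends, as $t\to\infty$, to
\[
\Big|\CM(U_0)+\int_0^\infty\CM(N)\,d\tau\Big|\ge|\CM(U_0)|-C_0\|U_0\|_{3,2}\|U_0\|_{\lambda,2}>0 .
\]
The limit does not depend on $L$. Fixing $L$ large proves (i).

(ii) First let $\lambda<11$. Take $U_0=\eta'(0,\zeta(y/t^{1/3}),0)$ with $\eta'>0$. Then $\CM(U_0)\ge c\eta't^2$, and $\|U_0\|_{\alpha,2}$ is comparable to $\eta't^{(\alpha+1)/6}$. By \eqref{mono} with $\alpha=10$, we may take $K=C\eta't^2$. For fixed $t$, the contribution of $N$ is $O(\eta'^2)$ by \eqref{NL1}. Fix $L$ large, independently of $t$, and then let $\eta'$ be small. We obtain
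\[
\|U(t)\|_\eps\ge c\eta't^{(\eps+1)/6}\ge ct^{(\eps-\lambda)/6}\|U_0\|_{\lambda,2}.
\]

Now let $\lambda=11$. Let $Z$ be the positive multiple of $(0,(1-\chi_{2y_0})\chi_{t^{1/3}}\,y^{-6},0)$ with $\|Z\|_{11,2}=1$. For large $t$ we have $\CM(Z)\ge c\sqrt{\log t}$. For $U_0=\eta Z$, estimate \eqref{rate} allows $K=C\eta\sqrt{\log t}$. Since $R\le t^{2/3}$, by \eqref{NL1} the contribution of $N$ is at most $C\eta^2\sqrt{\log t}$. Choose $L$ large and $\eta_0$ small, both independent of $t$. Then \eqref{low} gives $\|U(t)\|_\eps\ge c\eta\sqrt{\log t}\;t^{(\eps-11)/6}$.
\end{proof}

\section{Instability below the critical weight}

We consider data with $s_0=0$. Then $s\equiv0$ and the pressure is $p(n)=T_\infty n^\gamma$. Put
\[
z=u+J,\qquad\varrho=n-1,\qquad q=nz+J\varrho .
\]
Add $2J$ times the mass equation to the momentum equation. Since $n\phi_y=(\frac12\phi_y^2-e^{-\phi})_y$, $e^{-\phi}=n-\phi_{yy}$ and $J^2=p'(1)+1$, we obtain the exact conservation law
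\begin{equation}\label{cl}
q_t+\big(nz^2+\Pi-\tfrac12\phi_y^2-\phi_{yy}\big)_y=0,\qquad\Pi=p(n)-p(1)-p'(1)\varrho .
\end{equation}
For $n$ near one, $\Pi\ge c\varrho^2$. Given $R_0\ge y_0$, let
\[
R=(R_0^3+t)^{1/3},\qquad\xi=y/R,\qquad\Theta=\frac{\xi^6}{1+\xi^6},\qquad W=\Theta_y,
\]
and define
\[
\mathcal I(t)=\int\Big(\Theta q+\frac34Wz\phi_y\Big)dy .
\]

\begin{lemma}\label{Lins}
There are $\delta_*>0$ and $C_*$, independent of $R_0$, with the following property. If $U_0\in C_c^\infty$, $s_0=0$ and $\|U\|_{H^2}\le\delta_*$ on $[0,t]$, then $\mathcal I(t)\ge\mathcal I(0)-3C_*/R_0$.
\end{lemma}

\begin{proof}
Put $\eta=\delta_*+y_0^{-1}$. In this proof $c$ and $C$ are independent of $\eta$, while $C_*$ may depend on $\delta_*$ and $y_0$. The functions $\varrho,z,\phi,\phi_y,\phi_{yy}$ are bounded by $C\eta$. The weight satisfies
\begin{gather*}
|W_y|+y|W_{yy}|\le CW/y,\qquad|W_t|\le CR^{-3}W,\qquad|\Theta_t|\le R^{-2}\xi W,\\
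\int(R^{-4}\xi^2+y^{-4})W\,dy\le CR^{-4}.
\end{gather*}
At the wall $\Theta$, $W$ and $W_y$ are at most $C_*R^{-6}$. Hence so are all boundary terms below.

Let $Y=\int W(z^2+\varrho^2)dy$. Multiplying $\phi_{yy}=\varrho+1-e^{-\phi}$ by $-W\phi$ gives
\[
\int W(\phi^2+\phi_y^2+\phi_{yy}^2)\,dy\le CY+C_*R^{-6}.
\]
Multiply \eqref{cl} by $\Theta$ and integrate. By Young's inequality,
\[
\Big|\int\Theta_tq\,dy\Big|+\Big|\int W_{yy}\phi\,dy\Big|\le C\eta Y+C_*R^{-4}.
\]
Therefore
\begin{equation}\label{i1}
\frac d{dt}\int\Theta q\,dy\ge\int W\big(z^2+c\varrho^2-\tfrac12\phi_y^2\big)dy-C\eta Y-C_*R^{-4}.
\end{equation}

The second term of $\mathcal I$ corrects the sign of $\phi_y^2$. Let $\partial=\partial_t-J\partial_y$ and $\vartheta=\partial\phi$, and define $H$ by $H'=p'(n)/n$, $H(1)=0$. Then
\[
\partial z=\phi_y-\big(\tfrac12z^2+H(n)\big)_y,\qquad\vartheta_{yy}-e^{-\phi}\vartheta=-(nz)_y .
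\]
By Lemma \ref{Lell}, $\vartheta$ is bounded in $H^2$. Multiplying its equation by $-W\vartheta$, we find
\[
\int W\vartheta_y^2\,dy\le(1+C\eta)\int Wz^2dy+C_*R^{-6}.
\]
Next,
\[
\int W\phi_y\,\partial z\,dy\ge\int W\phi_y^2\,dy+p'(1)\int W\varrho\phi_{yy}\,dy-C\eta Y-C_*R^{-6}.
\]
Since $\varrho=\phi_{yy}+e^{-\phi}-1$, one more integration by parts gives
\[
\int W\varrho\phi_{yy}\,dy\ge\int W(\phi_{yy}^2+e^{-\phi}\phi_y^2)\,dy-C\eta Y-C_*R^{-6}.
\]
Finally, $\partial(z\phi_y)=\phi_y\partial z+z\vartheta_y$ and $|\partial W|\le C\eta W$. Combining these estimates,
\begin{equation}\label{i2}
\frac d{dt}\int Wz\phi_y\,dy\ge\int W(\phi_y^2-z^2)\,dy-C\eta Y-C_*R^{-6}.
\end{equation}
From \eqref{i1} and \eqref{i2}, for small $\eta$,
\[
\mathcal I'\ge\int W\big(\tfrac14z^2+c\varrho^2+\tfrac14\phi_y^2\big)dy-C\eta Y-C_*R^{-4}\ge-C_*R^{-4}.
\]
Since $\int_0^\infty R^{-4}dt=3/R_0$, the lemma follows.
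\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $U_0=(0,KR_0^{-2}\zeta(y/R_0),0)$. For the sheath, $q$ and $z$ are $O(y^{-2})$ and $\phi_y=O(y^{-3})$. Also $\Theta\ge1/2$ and $\rho\ge1/2$ on the support of $U_0$. Hence
\[
\mathcal I(0)\ge\frac{K/4-C}{R_0}-C(1+K)R_0^{-5}.
\]
Fix $K$ so that $\mathcal I(0)\ge(3C_*+1)/R_0$ for all large $R_0$. We have $\|U_0\|^2_{\lambda,k}\le C_kK^2R_0^{\lambda-3}$, which tends to zero as $R_0\to\infty$ if $\lambda<3$.

Suppose that $\|U\|_{H^2}$ never exceeds $\delta_*$. Then the solution is global, and Lemma \ref{Lins} gives
\[
\frac1{R_0}\le\mathcal I(t)\le C\int\Theta|U|\,dy+\frac CR .
\]
Thus $\liminf_{t\to\infty}\int\Theta|U|\,dy>0$. This integral is at most $\|U\|_{L^1}$. For $1<\eps\le3$ it is also at most $CR^{(1-\eps)/2}\|U\|_\eps$. Since $R\sim t^{1/3}$, both assertions follow.
\end{proof}

\section{Appendix}

We have used Hardy's inequality in the form
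\begin{equation}\label{hardy}
\frac{(\theta-1)^2}4\|g\|^2_{\theta-2}\le\|g_y\|^2_\theta,\qquad g(y_0)=0 .
\end{equation}
It holds for $\theta<1$, and for all $\theta$ if $\|g\|_{\theta-2}<\infty$. It follows by integrating $(y^{\theta-1}g^2)_y$.

\begin{proof}[Proof of Proposition \ref{profile}]
The stationary momentum equation is $D\ell=-\tilde\phi'$. So $\rho,v,\kappa,h$ are smooth functions of $\tilde\phi$, with
\[
\frac{d\log\rho}{d\tilde\phi}=-\frac1D,\qquad\frac{dD}{d\tilde\phi}=\frac{2v^2+(\gamma-1)\kappa}D .
\]
Write $\tilde\phi''=\rho-h=\Phi(\tilde\phi)$. Then $\Phi'(\tilde\phi)=V$. By \eqref{deg}, $\Phi(0)=\Phi'(0)=0$ and
\[
\Phi''(0)=2J^2+(\gamma-1)\kappa_\infty=12\Gamma^2 .
\]
Hence $(\tilde\phi')^2=4\Gamma^2\tilde\phi^3(1+O(\tilde\phi))$, that is, $(\tilde\phi^{-1/2})'=\Gamma+O(\tilde\phi)$. Since $\tilde\phi^{-1/2}=\Gamma y_0$ at the wall, we get $\tilde\phi^{-1/2}=\Gamma y+O(y_0^{-1})$. The estimates on the coefficients follow from this and the differential equation.

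Finally, $\CL\tilde\phi'=0$. We take for $a$ a suitable multiple of $\tilde\phi'\int_{y_0}^y(\tilde\phi')^{-2}$. Its expansion follows from those of $\tilde\phi'$ and of $\tilde\phi''/\tilde\phi'=-3y^{-1}+O(y^{-2})$.
\end{proof}

\begin{lemma}\label{Lell}
Let $|\omega'|\le20\omega/y$ and let $y_0$ be large. The decaying solution of $w_{yy}-hw=g$, $w(y_0)=0$, satisfies
\begin{align}
\|w\|_{\omega,k+2}&\le C\|g\|_{\omega,k},\qquad k=0,1,2,\label{ell1}\\
\|w_y\|^2_{\omega,1}&\le C\big(\|g_y\|^2_\omega+\|g\|^2_{\omega/y^2}+\omega g^2|_{y=y_0}\big).\label{ell2}
\end{align}
For $k=0$, $h$ may be replaced by any function with values in $[1/2,2]$.

Let $\sigma$ be the potential in \eqref{LIN}, or the potential in \eqref{NL} with $\|U\|_{H^2}\le\delta_1$. Then $\|\sigma\|_{\omega,k+2}\le C\|\varphi\|_{\omega,k}$ for $k\le2$, and for admissible $\omega$,
\begin{equation}\label{sigD}
\|\sigma\|^2_{\omega/y^3}+\|\sigma_y\|^2_{\omega/y,1}\le C\CD_\omega .
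\end{equation}
The constants are independent of $y_0$.
\end{lemma}

\begin{proof}
Multiply the equation by $-\omega w$. Since $|\omega'|/\omega$ is small, we get $\|w\|_{\omega,1}\le C\|g\|_\omega$. The equation then gives \eqref{ell1}.

The function $w_y$ solves $(w_y)_{yy}-hw_y=g_y+h'w$, and $w_{yy}(y_0)=g(y_0)$. Multiply by $-\omega w_y$. The trace inequality $\omega w_y^2|_{y_0}\le C\|w_y\|^2_{\omega,1}$ and the bound $\|h'w\|_\omega\le C\|g\|_{\omega/y^2}$ give \eqref{ell2}.

Taking $g=\rho\varphi$ proves the claims for the linear potential. For the nonlinear one, the maximum principle gives $\|\sigma\|_{L^\infty}\le C\|\varphi\|_{L^\infty}\le C\delta_1$. The additional source \eqref{g} is quadratic, so it is absorbed in \eqref{ell1} with $k=0$ and in \eqref{ell2}. The cases $k=1,2$ follow by differentiating the equation.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DYZ} R.-J. Duan, H.-Y. Yin and C.-J. Zhu, \emph{A half-space problem on the full Euler-Poisson system}, SIAM J. Math. Anal. 53 (2021); arXiv:2011.02111.

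\bibitem{KK} S. Kawashima and K. Kurata, \emph{Hardy type inequality and application to the stability of degenerate stationary waves}, J. Funct. Anal. 257 (2009), 1--19.

\bibitem{KM} S. Kawashima and A. Matsumura, \emph{Asymptotic stability of traveling wave solutions of systems for one-dimensional gas motion}, Comm. Math. Phys. 101 (1985), 97--127.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{NOS} S. Nishibata, M. Ohnawa and M. Suzuki, \emph{Asymptotic stability of boundary layers to the Euler-Poisson equations arising in plasma physics}, SIAM J. Math. Anal. 44 (2012), 761--790.

\bibitem{Riemann} K.-U. Riemann, \emph{The Bohm criterion and sheath formation}, J. Phys. D 24 (1991), 493--518.

\bibitem{Suzuki} M. Suzuki, \emph{Asymptotic stability of stationary solutions to the Euler-Poisson equations arising in plasma physics}, Kinet. Relat. Models 4 (2011), 569--588.

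\bibitem{YYZ} L. Yao, H.-Y. Yin and M.-M. Zhu, \emph{The existence and asymptotic stability of plasma-sheaths to the full Euler-Poisson system}, arXiv:2403.09730.

\bibitem{YZZ} H.-Y. Yin, R. Zeng and M.-M. Zhu, \emph{The stability of sheath to the nonisentropic Euler-Poisson system with fluid-boundary interaction}, arXiv:2406.11150.

\end{thebibliography}

\end{document}
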